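\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\kI}{\mathfrak{I}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

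\title[Minimizers on every closed manifold]{Curvature functionals with minimizers on every closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thom asked whether every closed manifold has a best metric. In each dimension $n\geq3$ we construct a polynomial curvature functional which is elliptic, vanishes exactly at Einstein metrics, and has real analytic local minimizers of every sufficiently large volume on every closed $n$-manifold. We also give an explicit rational curvature functional which attains its absolute minimum on every closed $n$-manifold.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The uniformization theorem equips every closed surface with a finite-dimensional family of preferred metrics. Thom asked whether closed manifolds of higher dimension also have best metrics~\cite[Chapter~0]{Besse}, and finding a general construction of such metrics is the first problem on Yau's list~\cite{Yau}. The question is informal, but LeBrun~\cite{LeBrun} drew three requirements from the case of surfaces: the definition should be a diffeomorphism invariant condition on the curvature; metrics of constant curvature should be best when they exist; and the moduli space may be nontrivial but should be finite-dimensional. In this article we show that a single variational problem meets these requirements and is solvable on every closed manifold of a given dimension.

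The classical candidates either fail to exist or are too plentiful. Einstein metrics are obstructed in dimensions three and four~\cite{Besse}. Minimizing sequences for quadratic curvature functionals can collapse~\cite{Anderson2006}, and many four-manifolds carry no minimizer of the $L^2$-norm of the curvature~\cite{LeBrun}. On the other hand, metrics of constant scalar curvature always exist~\cite{Aubin}, and every closed four-manifold carries a weak harmonic Weyl metric~\cite{CMMP} and a weak Bach-parallel metric~\cite{BrancaDameno}. Each of these three conditions comes from varying a functional inside a conformal class, and so imposes only one scalar equation on the metric.

The closest earlier result is due to Nabutovsky and Weinberger~\cite[Theorem~B]{NW}. For every closed manifold of dimension $n\geq5$, they found infinitely many local minima of the diameter on the closure of the space of metrics with sectional curvature in $[-1,1]$. They proposed these as an answer to Yau's problem. Their metrics are of class $C^{1,\alpha}$, and they pointed out that more regularity would be desirable.

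Our main result produces local minimizers which are real analytic, solve an elliptic system, and exist in all dimensions $n\geq3$. By a \emph{polynomial invariant} we mean a linear combination of complete contractions of the curvature tensor and its covariant derivatives. All manifolds are connected.

\begin{thm}
\label{thm:polynomial}
For each $n\geq3$ there is a polynomial invariant $L\geq0$ such that, on every closed $n$-manifold $M$, the functional $\mF(g)=\int_ML_g\dvol_g$ has the following properties.
\begin{enumerate}
\item $\mF(g)=0$ if and only if $g$ is Einstein.
\item The Euler--Lagrange operator of $\mF$ is elliptic modulo diffeomorphisms at every metric. The critical points of $\mF$ among metrics of a fixed volume are real analytic and have locally finite-dimensional moduli.
\item There is a constant $V_0(M)$ such that, for every $V\geq V_0(M)$, the restriction of $\mF$ to the metrics of volume $V$ has a local minimizer.
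\end{enumerate}
\end{thm}

Here a metric is \emph{real analytic} if it is so in harmonic coordinates; the other terms in (2) are made precise in Section~\ref{sec:elliptic}. In particular, the vanishing of the trace-free part of the gradient of $\mF$ is a natural elliptic equation, depending only on $n$, which holds for all Einstein metrics and has a solution on every closed $n$-manifold. We have not found an equation with these properties in the literature.

In general one cannot ask for absolute minimizers in Theorem~\ref{thm:polynomial}; see Remark~\ref{rk:sharp}. They do exist if the integrand may have poles. Let $R$ be the scalar curvature and set
\begin{equation}
\label{eqn:s}
 s=(s_0,\dotsc,s_{2n-1})\colon M\to\bR^{2n},\qquad s_i:=\Delta^i\bigl(R^{2n-i}\bigr).
\end{equation}
We call a metric \emph{immersive} if $s$ is an immersion, and write $\kI(M)$ for the set of smooth immersive metrics of volume one. In Section~\ref{sec:immersive} we write down a homogeneous quotient $G$ of polynomial invariants whose denominator is positive at immersive metrics.

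\begin{thm}
\label{thm:rational}
On every closed manifold $M$ of dimension $n\geq3$, the set $\kI(M)$ is nonempty and the functional $\mG(g)=\int_MG_g\dvol_g$ attains its infimum on $\kI(M)$. The minimizers are real analytic, have locally finite-dimensional moduli, and form a $C^\infty$-compact set modulo diffeomorphisms. For each $\Lambda$, only finitely many diffeomorphism types of closed $n$-manifolds have $\min\mG\leq\Lambda$.
\end{thm}

A small change of the integrand, independent of the manifold, removes the moduli.

\begin{thm}
\label{thm:finite}
Let $n\geq3$ and $\varepsilon>0$. There is a real analytic function $b$ of finitely many polynomial invariants, with $|b|<\varepsilon$, such that the following holds on every closed $n$-manifold $M$. The functional $\int_M(G_g+b_g)\dvol_g$ attains its infimum on $\kI(M)$ and has only finitely many minimizers up to isometry. If $M$ is simply connected, then the minimizer is unique up to isometry.
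\end{thm}

These functionals have high order and are designed for the purpose; our results do not bear on the existence of critical points for the classical functionals. The invariant $L$ is a sum of two homogeneous invariants of different weights, which is why the volume appears in Theorem~\ref{thm:polynomial}. The function $b$ comes from a category argument and is not explicit. Immersive metrics are never Einstein, so only Theorem~\ref{thm:polynomial} addresses the second of LeBrun's requirements.

The main point is to exclude collapse by a local condition. Cheeger, Fukaya and Gromov~\cite{CFG} showed that collapse with bounded curvature produces approximate local symmetries. At the other extreme are metrics whose curvature invariants give local coordinates, as in the work of Bergmann and Komar~\cite{BergmannKomar} in general relativity. We make this opposition quantitative. The map~\eqref{eqn:s} sends a geodesic loop to a closed curve in Euclidean space, and that curve has to turn. Hence a local invariant bounds the injectivity radius from below, and $G$ is built so that its integral controls this invariant. To obtain $L$, we clear the denominators in the Euler--Lagrange equation of $\mG$, take the squared norm, and add an elliptic term which becomes a small perturbation at large volume.

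The remaining sections proceed as follows.

In Section~\ref{sec:immersive}, we define $G$ and prove that immersive metrics exist.

In Section~\ref{sec:noncollapse}, we bound the geometry of a metric in terms of $\mG$.

In Section~\ref{sec:compact}, we deduce weak compactness in Sobolev spaces.

In Section~\ref{sec:elliptic}, we study regularity and moduli for a class of functionals which contains all those above.

In Section~\ref{sec:absolute}, we prove Theorems~\ref{thm:rational} and~\ref{thm:finite}.

In Section~\ref{sec:polynomial}, we construct $L$ and prove Theorem~\ref{thm:polynomial}.

\section{Immersive metrics}
\label{sec:immersive}

Throughout, $M$ is a closed manifold of dimension $n\geq3$. We write $\Rm$ for the curvature tensor, $E=\Ric-\frac1nRg$ for the trace-free Ricci tensor, $\delta$ for the divergence, and $\Delta=\delta d$. Norms are full tensor norms, summed over the components of $s$ where relevant. A scalar invariant $I$ has \emph{weight} $-w$ if $I_{c^2g}=c^{-w}I_g$ for all constants $c>0$. A polynomial invariant of weight $-w$ involves at most $w$ derivatives of the metric.

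Each $s_i$ has weight $-4n$. Let $A=(ds)^\ast ds$, a nonnegative endomorphism of $TM$, and set $\Theta=\det A$. Then $\Theta$ is a homogeneous polynomial invariant, and $g$ is immersive exactly when $\Theta>0$ everywhere. In that case $\tau:=\tr A^{-1}$ is a polynomial invariant divided by $\Theta$. It has weight $8n+2$, and
\begin{equation}
\label{eqn:lower}
 |ds(v)|^2\geq\tau^{-1}|v|^2\qquad\text{for all }v\in TM.
\end{equation}

\begin{defn}
Set $a=n+1$ and $k=10n+8$. For an immersive metric, define
\begin{align}
\label{eqn:mu}
 \mu&:=|\Rm|^2+\tau^2\left(|\nabla^2s|^4+|\Delta^{2n+2}s|^2\right),\\
\label{eqn:G}
 G&:=|\nabla^kE|^2+\mu^{5a}+|d\mu|^{4a}.
\end{align}
\end{defn}

The letters $a$ and $k$ keep these values throughout. Each term of $\mu$ has weight $-4$, and each term of $G$ has weight $-20a=-(2k+4)$. The last two terms of $G$ involve at most $8n+5$ derivatives of the metric.

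\begin{lem}
\label{lem:exist}
The set $\kI(M)$ is nonempty.
\end{lem}

\begin{proof}
By Aubin~\cite{Aubin}, there is a metric $g$ on $M$ with negative scalar curvature. The scalar curvature of $\hat g=e^{2u}g$ is
\[ \hat R=e^{-2u}\left(R-2(n-1)\Delta u-(n-1)(n-2)|du|^2\right). \]
Let $\Omega\subset J^{4n+1}(M,\bR)$ be the open set of jets of $u$ at which $\hat R<0$. For the metric $\hat g$, the one-form $ds_i$ equals
\[ -2(n-1)(2n-i)\hat R^{2n-i-1}e^{-2(i+1)u}\,d\Delta_g^{i+1}u \]
plus terms which depend only on the $(2i+2)$-jet of $u$. Thus $ds$ defines a fiber-preserving map $\Omega\to\Hom(TM,\bR^{2n})$.

This map is a submersion. Indeed, take normal coordinates $x$ at a point and add $|x|^{2i+2}\langle\eta,x\rangle$ to $u$. At that point, this leaves $ds_0,\dotsc,ds_{i-1}$ unchanged and changes $ds_i$ by a nonzero multiple of $\eta$.

For $1\leq r\leq n$, the linear maps of rank $n-r$ form a submanifold of $\Hom(TM,\bR^{2n})$ of codimension $r(n+r)>n$. Its preimage in $\Omega$ has the same codimension. By Thom's transversality theorem~\cite[Chapter~II]{GG}, there are arbitrarily $C^\infty$-small functions $u$ whose jets avoid all these preimages. The jets of a small function lie in $\Omega$, so $\hat g$ is then immersive. Finally, rescale it to volume one.
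\end{proof}

\section{Noncollapsing}
\label{sec:noncollapse}

We begin with the estimate on which the article rests. Its proof uses the elementary observation behind Fenchel's theorem: the tangent directions of a closed curve cannot lie in an open hemisphere.

\begin{lem}
\label{lem:inj}
If $g$ is smooth and immersive, then $\max\mu>0$ and
\[ \inj(M,g)\geq\frac\pi2\left(\max\mu\right)^{-1/4}. \]
\end{lem}

\begin{proof}
If $\mu\equiv0$, then $\nabla^2s=0$, so $s$ is constant, which is impossible. By scaling we may assume that $\max\mu=1$. The sectional curvatures then lie in $[-1,1]$, so the conjugate radius is at least $\pi$.

Let $\gamma\colon[0,\ell]\to M$ be a unit speed geodesic with $\ell>0$ and $\gamma(0)=\gamma(\ell)$. Set $c=s\circ\gamma$. By~\eqref{eqn:mu} and~\eqref{eqn:lower},
\[ |c''|=|\nabla^2s(\gamma',\gamma')|\leq\tau^{-1/2}\leq|c'|. \]
Hence $e=c'/|c'|$ satisfies $|e'|\leq1$. If $\ell<\pi$, then each $e(t)$ makes an angle less than $\pi/2$ with $e(\ell/2)$. This gives
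\[ 0=\langle c(\ell)-c(0),e(\ell/2)\rangle=\int_0^\ell|c'(t)|\,\langle e(t),e(\ell/2)\rangle\,dt>0. \]
Therefore $\ell\geq\pi$. By Klingenberg's lemma, the injectivity radius is the smaller of the conjugate radius and half the length of a shortest geodesic loop.
\end{proof}

An integral bound would give no information on a region of very small volume. Lemma~\ref{lem:inj} shows that there is no such region at the scale set by $\max\mu$.

\begin{prop}
\label{prop:bounds}
For every $\Lambda$ there is a constant $C=C(n,\Lambda)$ such that each $g\in\kI(M)$ with $\mG(g)\leq\Lambda$ satisfies
\[ |\Rm|^2\leq\mu\leq C,\qquad \inj(M,g)\geq C^{-1},\qquad \operatorname{diam}(M,g)\leq C,\qquad \tau\leq C. \]
\end{prop}

\begin{proof}
Let $K=\max\mu$ and $\hat g=K^{1/2}g$, so that $\hat\mu:=\mu_{\hat g}$ has maximum $1$, attained at some point $x$. By Lemma~\ref{lem:inj} and the Rauch comparison theorem, normal coordinates identify the unit $\hat g$-ball $D$ about $x$ with a Euclidean ball, with bi-Lipschitz constant depending only on $n$. Since $4a>n$, Morrey's inequality gives
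\[ 1=\hat\mu(x)\leq C_n\left(\|\hat\mu\|_{L^{5a}(D)}+\|d\hat\mu\|_{L^{4a}(D)}\right). \]
Thus there is a constant $c_n>0$ with
\[ c_n\leq\mG(\hat g)=K^{(n-20a)/4}\mG(g)\leq K^{(n-20a)/4}\Lambda. \]
As $20a>n$, this bounds $K$. Lemma~\ref{lem:inj} now bounds the injectivity radius. Balls of a fixed small radius have volume bounded below, so $\Vol(M,g)=1$ bounds the diameter.

It remains to bound $\tau$. For a unit vector $v$,
\[ |d\tau(v)|=2\left|\tr\left(A^{-2}(ds)^\ast\nabla_vds\right)\right|\leq2\left(\tr A^{-3}\right)^{1/2}|\nabla^2s|\leq2\tau^{3/2}|\nabla^2s|. \]
Hence $|d\log\tau|\leq2\mu^{1/4}$. With $t=\max\tau$, the diameter bound yields $\tau\geq t/C$ everywhere. The first nonzero eigenvalue $\lambda_1$ of $-\Delta$ is bounded below in terms of $n$, the diameter, and a lower Ricci bound~\cite{LiYau}. Using~\eqref{eqn:lower}, the spectral theorem, and~\eqref{eqn:mu} in turn, we obtain
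\[ t^{-1}\leq\int_M|ds|^2\dvol\leq\lambda_1^{-(4n+3)}\int_M|\Delta^{2n+2}s|^2\dvol\leq C\int_M\tau^{-2}\dvol\leq Ct^{-2}. \]
Therefore $t\leq C$.
\end{proof}

\section{Compactness}
\label{sec:compact}

Write $H^q$ for the Sobolev space with $q$ derivatives in $L^2$. We use two standard facts; see~\cite[Section~9]{Palais} and~\cite{Ebin}. First, if $t>n/2$, $d_1,d_2\geq0$ and $d_1+d_2\leq2t$, then multiplication is continuous as a map
\begin{equation}
\label{eqn:mult}
 H_\loc^{t-d_1}\times H_\loc^{t-d_2}\to H_\loc^{t-d_1-d_2}.
\end{equation}
Second, if $q>n/2$, then diffeomorphisms of class $H^{q+1}$ are closed under composition and inversion and act continuously on tensors of class $H^q$. The resulting norms are controlled by the given norms and a lower bound for the Jacobian.

In local coordinates, a \emph{nonlinear term of degree $J$} is a finite sum of expressions
\[ c(g)\,\partial^{j_1}g\dotsm\partial^{j_r}g,\qquad r\geq2,\quad j_i\geq1,\quad j_1+\dotsb+j_r=J, \]
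where $c$ is a real analytic function of a positive definite matrix.

\begin{lem}
\label{lem:product}
If $q>n/2+1$ and $J\leq2q$, then a nonlinear term of degree $J$ is a continuous map from metrics of class $H^q_\loc$ to $H_\loc^{q+1-J}$.
\end{lem}

\begin{proof}
Apply~\eqref{eqn:mult} repeatedly with $t=q-1$ and $d_i=j_i-1$. We have $c(g)\in H^t_\loc$ and $\sum d_i\leq J-2\leq2t$.
\end{proof}

The components of $\nabla^jE$ have the form
\begin{equation}
\label{eqn:structure}
 \nabla^jE=c(g)\,\partial^{j+2}g+(\text{a nonlinear term of degree }j+2).
\end{equation}

\begin{prop}
\label{prop:compact}
Let $j\geq k$, and let $g_i\in\kI(M)$ be a sequence along which $\mG$ and $\int|\nabla^jE|^2\dvol$ are bounded. After passing to a subsequence and pulling back by smooth diffeomorphisms, $g_i$ converges weakly in $H^{j+2}$, and strongly in $C^{j+2-n}$, to an immersive metric $g$ of volume one. Moreover,
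\begin{equation}
\label{eqn:lsc}
 \int_M|\nabla^jE_g|^2\dvol_g\leq\liminf_{i\to\infty}\int_M|\nabla^jE_{g_i}|^2\dvol_{g_i}.
\end{equation}
\end{prop}

\begin{proof}
Proposition~\ref{prop:bounds} applies to every $g_i$. The identity $\delta E=\frac{n-2}{2n}dR$ gives $|\nabla^j\Ric|\leq C_n|\nabla^jE|$. By interpolation~\cite[Section~12]{Hamilton}, $\nabla^r\Ric$ is bounded in $L^2$ for $0\leq r\leq j$. The curvature and injectivity radius bounds make the Sobolev constants uniform. By Kato's inequality, $\nabla^r\Ric$ is therefore uniformly bounded for $r\leq j-n$, and in particular for $r\leq2n$.

Closed manifolds with bounded diameter, injectivity radius bounded below, and $\nabla^r\Ric$ bounded for $r\leq N$ are precompact in the $C^{N+1,\alpha}$ topology~\cite{Anderson1990,HebeyHerzlich}. Hence we may assume that $g_i$ converges in $C^{2n+1}$ to a metric $g_\infty$ on $M$. Cover $M$ by finitely many small balls $U_\beta$ with $g_\infty$-harmonic coordinates $x^\beta$. Solving the Dirichlet problem for $g_i$ and shrinking the balls slightly, we get smooth $g_i$-harmonic coordinates $x_i^\beta$ which converge to $x^\beta$ in $C^{2n+1}$.

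We claim that, in these coordinates, $g_i$ is bounded in $H^{j+2}_\loc$. It is bounded in $H^{2n}_\loc$. Suppose that it is bounded in $H^q_\loc$, where $2n\leq q\leq j+1$. The Christoffel symbols $\Gamma$ are then bounded in $H^{q-1}_\loc$. The formula $\partial T=\nabla T+\Gamma\ast T$, together with~\eqref{eqn:mult} and induction on $t$, shows that $\nabla^r\Ric$ is bounded in $H^t_\loc$ whenever $r+t\leq j$ and $t\leq q-1$. In particular, $\Ric$ is bounded in $H^{q-1}_\loc$. In harmonic coordinates~\cite{DeTurckKazdan},
\[ g^{uv}\partial_u\partial_vg=-2\Ric+(\text{a nonlinear term of degree }2). \]
The right-hand side is bounded in $H^{q-1}_\loc$, so interior estimates bound $g_i$ in $H^{q+1}_\loc$. This proves the claim. The transition maps satisfy $g^{uv}\partial_u\partial_vx=0$, and so they are bounded in $H^{j+3}_\loc$.

We now pass from these charts to a fixed atlas. Embed $M$ in a Euclidean space, and let $\pi$ be the projection from a tubular neighborhood onto $M$. By a partition of unity and approximation, there are smooth vector-valued functions $f^\beta$, compactly supported in $x^\beta(U_\beta)$, such that $\sum_\beta f^\beta\circ x^\beta$ is as $C^1$-close to the embedding as we wish. For large $i$, the maps
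\[ \varphi_i:=\pi\circ\sum_\beta f^\beta\circ x_i^\beta \]
are smooth diffeomorphisms of $M$ which are $C^1$-close to the identity. Using the charts $x_i^\beta$ in the source and a fixed smooth atlas in the target, they are bounded in $H^{j+3}$. Hence $(\varphi_i^{-1})^\ast g_i$ is bounded in $H^{j+2}$ and uniformly positive definite.

A subsequence converges weakly in $H^{j+2}$, and strongly in $H^{j+1}$ and $C^{j+2-n}$, to a metric $g$ of volume one. The bound on $\tau$ and~\eqref{eqn:lower} show that $g$ is immersive. By Lemma~\ref{lem:product} with $q=j+1$, the nonlinear term in~\eqref{eqn:structure} converges in $L^2$. Thus $\nabla^jE$ converges weakly in $L^2$, which gives~\eqref{eqn:lsc}.
\end{proof}

\section{Ellipticity and regularity}
\label{sec:elliptic}

All of our functionals have the same leading structure, so we treat them together.

\begin{defn}
A functional is \emph{of order $p$} if it has the form
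\[ \mA(g)=\int_M\left(|\nabla^{p-2}E|^2+B_g\right)\dvol_g, \]
where $B$ is a real analytic, diffeomorphism invariant function on an invariant open set of $m$-jets of metrics, $m\geq2$, and $p\geq m+n+2$. A metric is \emph{critical} for $\mA$ if it is a critical point among metrics of the same volume.
\end{defn}

For example, $\mG$ is of order $k+2$, with $m=8n+5$. A functional of order $p$ is a smooth function on an open set of metrics of class $H^p$. By continuity it is invariant under diffeomorphisms of class $H^{p+1}$.

Let $\sigma(\xi)$ be the principal symbol of the linearization of $E$, obtained by replacing $\partial$ with $\xi$. For a symmetric two-tensor $h$, put $v(h)=h(\xi,\cdot)-\frac12(\tr h)\xi$.

\begin{lem}
\label{lem:symbol}
Let $\xi\neq0$. Then $\ker\sigma(\xi)=\{\xi\otimes\eta+\eta\otimes\xi\}$ and $\ker\sigma(\xi)\cap\ker v=\{0\}$.
\end{lem}

\begin{proof}
The tensor $2\sigma(\xi)h$ is the trace-free part of
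\[ -|\xi|^2h+\xi\otimes v(h)+v(h)\otimes\xi. \]
If $v(h)=0$ and $\sigma(\xi)h=0$, then $h=cg$ and $c(1-\frac n2)\xi=0$, so $h=0$. Since $v(\xi\otimes\eta+\eta\otimes\xi)=|\xi|^2\eta$, the tensors $\xi\otimes\eta+\eta\otimes\xi$ lie in $\ker\sigma(\xi)$ and form a complement to $\ker v$. The first assertion follows.
\end{proof}

The Euler--Lagrange operator of $\mA$ has differential order $2p$, and the term $B$ contributes only to order $2m<2p$. The principal symbol of its linearization is thus $2|\xi|^{2p-4}\sigma(\xi)^\ast\sigma(\xi)$. By Lemma~\ref{lem:symbol}, its kernel consists exactly of the symbols of Lie derivatives of the metric. This is the meaning of \emph{elliptic modulo diffeomorphisms}.

The next proof follows the use of harmonic coordinates by DeTurck and Kazdan~\cite{DeTurckKazdan}.

\begin{prop}
\label{prop:regular}
Let $\mA$ be of order $p$, and let $g$ be a critical metric of class $H^p$. Then $g$ is real analytic in harmonic coordinates, and its pullback by some diffeomorphism of class $H^{p+1}$ is a smooth metric on $M$.
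\end{prop}

\begin{proof}
Add the Lagrange multiplier to $B$, so that $g$ is an unconstrained critical point. Harmonic coordinates are of class $H^{p+1}$. In such a chart, $g$ is therefore still of class $H^p_\loc$ and stationary under compactly supported variations.

The functions $Y^t=g^{uv}\Gamma^t_{uv}$ vanish for $g$. Hence $g$ remains stationary if we add $\sum_{|\gamma|=p-1}|\partial^\gamma Y|^2$ to the Lagrangian density. By~\eqref{eqn:structure}, the new Euler--Lagrange system has the form
\begin{equation}
\label{eqn:EL}
 \sum_{|\alpha|=|\beta|=p}\partial^\alpha\left(c^{\alpha\beta}(g)\partial^\beta g\right)=\sum_{|\alpha|\leq p}\partial^\alpha F_\alpha+\sum_{|\alpha|\leq m}\partial^\alpha B_\alpha.
\end{equation}
Here $F_\alpha$ is a nonlinear term of degree $2p-|\alpha|$, and $B_\alpha$ is an analytic function of the $m$-jet of $g$. The symbol of $Y$ is $v$, so Lemma~\ref{lem:symbol} shows that $\sum c^{\alpha\beta}\xi^\alpha\xi^\beta$ is positive definite. Thus the left-hand side is a strongly elliptic system with $C^1$ coefficients. For such a system, G\aa rding's inequality and difference quotients show that an $H^p_\loc$ solution with right-hand side in $H^{1-p}_\loc$ lies in $H^{p+1}_\loc$, with an interior estimate~\cite{Nirenberg}.

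Suppose that $g\in H^q_\loc$ with $q\geq p$. By Lemma~\ref{lem:product}, $\partial^\alpha F_\alpha\in H_\loc^{q+1-2p}$. Since $q-m>n/2$, we also have $\partial^\alpha B_\alpha\in H_\loc^{q-2m}\subset H_\loc^{q+1-2p}$. Apply $\partial^\gamma$ to~\eqref{eqn:EL}, where $|\gamma|=q-p$. The commutator $[\partial^\gamma,c^{\alpha\beta}(g)]\partial^\beta g$ is a nonlinear term of degree $q$, and so lies in $H^1_\loc$. Consequently
\[ \sum_{|\alpha|=|\beta|=p}\partial^\alpha\left(c^{\alpha\beta}(g)\partial^\beta\partial^\gamma g\right)\in H_\loc^{1-p}. \]
It follows that $g\in H^{q+1}_\loc$. By induction $g$ is smooth in the chart. Smooth solutions of analytic elliptic systems are analytic~\cite{Morrey}.

The harmonic charts therefore define a real analytic manifold $M'$, and the identity $M\to M'$ is a diffeomorphism of class $H^{p+1}$. Approximate it in $C^1$ by a smooth diffeomorphism $M\to M'$, and pull $g$ back by the latter.
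\end{proof}

We say that a set of smooth metrics has \emph{locally finite-dimensional moduli} if each member has a $C^\infty$-neighborhood in which every member is isometric to a point of one finite-dimensional submanifold of a Sobolev space of metrics.

\begin{prop}
\label{prop:moduli}
Let $\mA$ be of order $p$ and let $V>0$. The smooth critical metrics of volume $V$ have locally finite-dimensional moduli, and the values of $\mA$ at these metrics form a set of Lebesgue measure zero.
\end{prop}

\begin{proof}
Let $g$ be such a metric, and set $\hat\mA(g')=\mA\bigl((V/\Vol(g'))^{2/n}g'\bigr)$. Then $g$ is an unconstrained critical point of $\hat\mA$. Fix $q>2p+n$, and let $X^q$ be the space of symmetric two-tensors of class $H^q$ with $\delta_gh=0$. By the slice theorem~\cite{Ebin}, each smooth metric close enough to $g$ is isometric to $g+h$ for some small $h\in X^q$.

Put $f(h)=\hat\mA(g+h)$. Its gradient for the $L^2$ inner product of $g$ is a smooth map $F$ from a neighborhood of $0$ in $X^q$ to $X^{q-2p}$. The Hessian $J$ of $\hat\mA$ at $g$ is formally self-adjoint. It is the sum of a smoothing operator of finite rank and a differential operator with principal symbol $2|\xi|^{2p-4}\sigma^\ast\sigma$. Since $g$ is critical and $\hat\mA$ is diffeomorphism invariant, $J\delta^\ast=0$, and hence $\delta J=0$. Thus $DF(0)$ is the restriction of $J$ to $X^q$.

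By Lemma~\ref{lem:symbol}, the operator $J+(\delta^\ast\delta)^p$ is elliptic. It preserves the splitting $\ker\delta\oplus\im\delta^\ast$ of~\cite{BergerEbin}. Therefore $DF(0)$ has a finite-dimensional kernel $\mN$ of smooth tensors, and its range is the orthogonal complement of $\mN$ in $X^{q-2p}$. By the implicit function theorem, $Z=F^{-1}(\mN)$ is a finite-dimensional smooth submanifold near $0$. It contains all nearby critical points of $f$, which proves the first assertion.

These points are also critical for $f|_Z$, so their values form a null set by Sard's theorem. The space of smooth metrics is second countable, so countably many such neighborhoods cover all critical metrics of volume $V$.
\end{proof}

\section{Absolute minimizers}
\label{sec:absolute}

The direct method now applies to $\mG$.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Lemma~\ref{lem:exist}, the number $c_0=\inf_{\kI(M)}\mG$ is finite. Apply Proposition~\ref{prop:compact} with $j=k$ to a minimizing sequence. Since $k+2-n\geq8n+5$, the last two terms of~\eqref{eqn:G} converge uniformly. The limit $g$ thus satisfies $\mG(g)\leq c_0$. Now $\kI(M)$ is dense in the set of immersive $H^{k+2}$ metrics of volume one, on which $\mG$ is continuous. Hence $g$ minimizes $\mG$ on that set and is critical. By Proposition~\ref{prop:regular}, it is isometric to a smooth minimizer, and every minimizer is real analytic. Proposition~\ref{prop:moduli} gives the statement on moduli.

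Next consider a sequence of minimizers. In the harmonic charts from the proof of Proposition~\ref{prop:compact}, a subsequence is bounded in $H^{k+2}_\loc$, with $\Theta$ bounded away from zero. By homogeneity, all minimizers are unconstrained critical points of the same functional $\mG+\frac{20a-n}{n}c_0\Vol$. The interior estimates in the proof of Proposition~\ref{prop:regular} are therefore uniform, and they bound every covariant derivative of the curvature. Together with Proposition~\ref{prop:bounds}, this gives $C^\infty$-compactness modulo diffeomorphisms. The last assertion follows from Proposition~\ref{prop:bounds} and Cheeger's finiteness theorem~\cite{Cheeger}.
\end{proof}

For Theorem~\ref{thm:finite} we use the principle that a generic linear perturbation selects a unique minimizing measure, as in Ma\~n\'e's work on Lagrangian systems~\cite{Mane}. To return from measures to metrics, define
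\[ \Phi_g\colon M\to Q:=[-\pi/2,\pi/2]^{2n+4n^2} \]
to be the map with components $\arctan s_i$ and $\arctan\langle ds_i,ds_j\rangle_g$.

\begin{lem}
\label{lem:image}
Let $S\subset\kI(M)$ be a set of real analytic metrics with the same image $\Phi_g(M)$. Then their universal covers are isometric, and $S$ contains only finitely many isometry classes.
\end{lem}

\begin{proof}
Let $g,g'\in S$. Both $\Phi_g$ and $\Phi_{g'}$ are immersions. Cover $M$ by finitely many closed discs $D_\nu$ such that $\Phi_{g'}$ embeds a neighborhood of each. The closed sets $\Phi_g^{-1}(\Phi_{g'}(D_\nu))$ cover $M$, so one of them contains a nonempty open set. There we obtain a smooth local diffeomorphism $\psi$ with $\Phi_{g'}\circ\psi=\Phi_g$. It preserves the one-forms $ds_i$ and their inner products. These forms span the cotangent space, so $\psi$ is a local isometry. A local isometry between complete, simply connected, real analytic Riemannian manifolds extends to a global isometry~\cite[Chapter~VI, Section~6]{KN}. This proves the first assertion.

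Let $X$ be the common universal cover and let $I$ be its isometry group. A Killing field on $X$ annihilates each $s_i$, and hence vanishes. Thus $I$ is discrete and acts properly discontinuously. Each member of $S$ is isometric to $X/\Pi$ for a subgroup $\Pi\subset I$, and
\[ 1=\Vol(X/\Pi)=[I:\Pi]\Vol(X/I). \]
So all these subgroups have the same finite index. As $\Pi\cong\pi_1(M)$ is finitely generated, so is $I$. A finitely generated group has only finitely many subgroups of a given finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mB$ be the separable Banach space of real power series $\phi=\sum c_\alpha y^\alpha$ in $2n+4n^2$ variables with $\|\phi\|:=\sum|c_\alpha|2^{|\alpha|}<\infty$. Its elements are analytic near $Q$, satisfy $\max_Q|\phi|\leq\|\phi\|$, and are dense in $C(Q)$. For $\phi\in\mB$, the functional
\[ \mG_\phi(g)=\mG(g)+\int_M\phi\circ\Phi_g\dvol_g \]
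is of order $k+2$. On $\kI(M)$ the added term is bounded by $\|\phi\|$ and is continuous in $C^{4n+1}$. The first paragraph of the proof of Theorem~\ref{thm:rational} therefore shows that $\mG_\phi$ has minimizers and that they are real analytic.

The minimum value $c_M(\phi)$ is a concave Lipschitz function on $\mB$. By Mazur's theorem~\cite[Theorem~1.20]{Phelps}, a continuous concave function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set. There are only countably many diffeomorphism types of closed $n$-manifolds. Hence there is a single $\phi$ with $\|\phi\|<\varepsilon$ at which every $c_M$ is G\^ateaux differentiable. Put $b_g=\phi\circ\Phi_g$.

If $g$ minimizes $\mG_\phi$, then for all $\chi\in\mB$ and $t\in\bR$,
\[ c_M(\phi+t\chi)\leq c_M(\phi)+t\int_M\chi\circ\Phi_g\dvol_g. \]
Thus $\int_M\chi\circ\Phi_g\dvol_g$ is the derivative of $c_M$ at $\phi$ in the direction $\chi$. By density, the measure $(\Phi_g)_\ast\dvol_g$ is the same for all minimizers. Its support is $\Phi_g(M)$, so Lemma~\ref{lem:image} completes the proof.
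\end{proof}

\section{A polynomial functional}
\label{sec:polynomial}

We first express criticality for $\mG$ as the vanishing of a homogeneous polynomial invariant. The Lagrange multiplier is removed by the Schur-type argument for gradients of Riemannian functionals (cf.\ \cite[Section~3]{CLY} and~\cite{GoverOrsted}).

Let $T$ be the $L^2$-gradient of $\mG$, and let $T_0$ be its trace-free part. The integrand $G$ is a homogeneous polynomial invariant divided by a power of $\Theta$. Varying and integrating by parts shows that, for some $N=N(n)\geq1$, the tensor $\Theta^{N-1}T_0$ is a homogeneous polynomial in $g$, $g^{-1}$, and the covariant derivatives of the curvature. Define
\[ W:=\Theta^2\left|\Theta^{N-1}T_0\right|^2. \]
This is a nonnegative polynomial invariant, defined for all metrics. It has some weight $-w$, and $w\geq2(2k+4)$.

\begin{lem}
\label{lem:W}
The invariant $W$ vanishes for every Einstein metric. An immersive metric of class $C^w$ has $W\equiv0$ if and only if it is critical for $\mG$.
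\end{lem}

\begin{proof}
An Einstein metric has constant scalar curvature, so $\Theta\equiv0$. For an immersive metric, $W\equiv0$ if and only if $T=\lambda g$ for some function $\lambda$. Since $\mG$ is diffeomorphism invariant, $T$ is $L^2$-orthogonal to all Lie derivatives of $g$, and so $\delta T=0$. This identity involves $2k+5$ derivatives of the metric, and hence holds for metrics of class $C^w$. It forces $\lambda$ to be constant, which is the condition for $g$ to be critical.
\end{proof}

Fix an even integer $l\geq w+n$, and define
\begin{equation}
\label{eqn:L}
 L:=|\nabla^lE|^2+|E|^{l+2}+W.
\end{equation}
Thus $\mF=\mE+\mW$, where
\[ \mE(g)=\int_M\left(|\nabla^lE|^2+|E|^{l+2}\right)\dvol_g,\qquad\mW(g)=\int_MW_g\dvol_g. \]

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Part (1) follows from~\eqref{eqn:L} and Lemma~\ref{lem:W}. The functional $\mF$ is of order $l+2$, with $m=w$, and it is defined at all metrics. Part (2) therefore follows from Lemma~\ref{lem:symbol} and Propositions~\ref{prop:regular} and~\ref{prop:moduli}.

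We turn to (3). If $g$ has volume one, then
\[ \mF(V^{2/n}g)=V^{1-w/n}\mF_\varepsilon(g),\qquad\mF_\varepsilon:=\mW+\varepsilon\mE,\qquad\varepsilon:=V^{(w-2l-4)/n}. \]
Since $\varepsilon\to0$ as $V\to\infty$, it suffices to find a local minimizer of $\mF_\varepsilon$ among metrics of volume one, for every small $\varepsilon>0$.

Let $g_0\in\kI(M)$ minimize $\mG$, and set $\Lambda=\mE(g_0)$. By Lemma~\ref{lem:W}, $\mW(g_0)=0$. By Proposition~\ref{prop:moduli}, there is a number $c_1>\mG(g_0)$ which is not the value of $\mG$ at any critical metric in $\kI(M)$. Set
\[ \mU=\{g\in\kI(M):\mG(g)<c_1\}. \]
This set contains $g_0$, is invariant under diffeomorphisms, and is $C^{k+2}$-open among smooth metrics of volume one.

We claim that there is an $\eta>0$ such that
\begin{equation}
\label{eqn:gap}
 g\in\mU,\quad\mE(g)\leq\Lambda,\quad\mW(g)\leq\eta\qquad\Longrightarrow\qquad\mG(g)\leq c_1-\eta.
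\end{equation}
If not, there are $g_i\in\mU$ with $\mE(g_i)\leq\Lambda$, $\mW(g_i)\to0$, and $\mG(g_i)\to c_1$. Apply Proposition~\ref{prop:compact} with $j=l$. Since $l+2-n\geq w\geq k+2$, the limit $g$ is an immersive metric of volume one and class $C^w$ with $\mW(g)=0$ and $\mG(g)=c_1$. By Lemma~\ref{lem:W} it is critical for $\mG$, and by Proposition~\ref{prop:regular} it is isometric to a smooth critical metric. This contradicts the choice of $c_1$ and proves~\eqref{eqn:gap}.

Suppose now that $\varepsilon\Lambda\leq\eta$. Choose a minimizing sequence $g_i\in\mU$ for the restriction of $\mF_\varepsilon$ to $\mU$, with
\[ \mF_\varepsilon(g_i)\leq\mF_\varepsilon(g_0)=\varepsilon\Lambda. \]
Then $\mE(g_i)\leq\Lambda$ and $\mW(g_i)\leq\eta$, so~\eqref{eqn:gap} gives $\mG(g_i)\leq c_1-\eta$. Proposition~\ref{prop:compact} with $j=l$ yields an immersive $H^{l+2}$ metric $g$ of volume one such that
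\[ \mG(g)\leq c_1-\eta,\qquad\mF_\varepsilon(g)\leq\inf_{\mU}\mF_\varepsilon. \]
Every metric of volume one which is sufficiently $H^{l+2}$-close to $g$ is an $H^{l+2}$-limit of elements of $\mU$. Hence $g$ minimizes $\mF_\varepsilon$ among such metrics, and is critical for $\varepsilon^{-1}\mF_\varepsilon$. The latter is a functional of order $l+2$. By Proposition~\ref{prop:regular}, $g$ is isometric to a smooth metric. That metric belongs to the open set $\mU$ and minimizes $\mF_\varepsilon$ there.
\end{proof}

\begin{remark}
In~\eqref{eqn:L} one may replace $|E|^{l+2}$ by $|Z|^{l+2}$, where $Z$ is the curvature tensor minus its scalar part. The proof is unchanged, and the zeros of $\mF$ are then exactly the metrics of constant sectional curvature.
\end{remark}

\begin{remark}
\label{rk:sharp}
In dimensions three and four, no polynomial invariant $L\geq0$ with property (1) of Theorem~\ref{thm:polynomial} has absolute minimizers on all closed manifolds. Such an invariant vanishes at flat metrics. On $S^1\times S^{n-1}$, let the radius of the sphere tend to infinity and shrink the circle so that the volume stays fixed. Then $\int L\dvol\to0$, whereas $S^1\times S^2$ and $S^1\times S^3$ carry no Einstein metric~\cite[Chapter~6]{Besse}.
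\end{remark}

\end{document}
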